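# A short proof of the second-order rigidity theorem for complex Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Semmelmann determined which infinitesimal Einstein deformations of the complex 2-plane Grassmannian are integrable to second order, and deduced that $\mathrm{Gr}_2(\mathbb C^n)$ is rigid for odd $n$. We give a short proof that covers all $\mathrm{Gr}_p(\mathbb C^{p+q})$ with $p,q\ge2$, without case distinctions. A matrix identity reduces the obstruction to three moments of a beta distribution. We also give a short proof of their general integrability criterion.

## 1. Introduction

Let $(M,g)$ be a closed connected manifold of dimension $N\ge3$ with $\mathrm{Ric}=Eg$. We identify symmetric 2-tensors with endomorphisms. The space of infinitesimal Einstein deformations is
$$\mathscr E(g)=\{h:\ \operatorname{tr}h=0,\ \ \delta h=0,\ \ \Delta_Lh=2Eh\},$$
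where $\Delta_L$ is the Lichnerowicz Laplacian. An element $h$ is *integrable to second order* if some curve of metrics $g_t=g+th+O(t^2)$ satisfies $\mathrm{Ric}(g_t)-Eg_t=O(t^3)$.

**Theorem A.** *Let $p,q\geq2$ and $n=p+q$, and let $g$ be the symmetric metric on $\mathrm{Gr}_p(\mathbb C^n)$. There is an explicit $\mathrm{SU}(n)$-equivariant isomorphism $A\mapsto h_A$ from the space $i\,\mathfrak{su}(n)$ of trace-free Hermitian matrices onto $\mathscr E(g)$, and the following hold.*

1. *$h_A$ is integrable to second order if and only if $A^2=\frac1n\operatorname{tr}(A^2)\,\mathrm{id}$.*
2. *If $n$ is odd, every nonzero element of $\mathscr E(g)$ is obstructed to second order, and $g$ is isolated in the moduli space of Einstein metrics.*

The case $p=2$ is the main result of Nagy and Semmelmann [NS, Theorem 1.5]. They derive it from a general criterion [NS, Theorem 1.1], which we state and reprove as Theorem B in Section 4. Our proof of Theorem A does not use Theorem B.

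### Earlier proofs

In each known proof, the work lies in showing that Koiso's cubic obstruction is not identically zero.

- Nagy and Semmelmann [NS] compute the second variation of the Ricci tensor and rewrite it for Kähler metrics using differential forms. They then use quaternion-Kähler geometry, Hermitian Killing forms and moment maps. The space $\mathrm{Gr}_2(\mathbb C^4)$ needs a separate argument.
- Schwahn and Semmelmann [SS] prove Theorem A for all $p,q$. They start from the Kähler criterion of [NS], and use curvature eigenvalues, parallel 4-forms and identities between several invariant cubic forms.
- Hall [H] independently proves part 2. He evaluates Koiso's formula in local coordinates and integrates by a method of Adler and van Moerbeke. His computation does not detect the obstruction when $p=q$.

See also the joint publication [HSS].

### What is new

The theorems are known, and our contribution is the proof. The new ingredient is Lemma 3: the two partial traces of the skew-symmetrised derivative of $h_A$ are $n$ times the derivatives of the two blocks of $h_A$. After this, the obstruction for a rank-one matrix takes a few lines to compute, and it is a sum of two positive numbers. None of the tools listed above is needed, and we never compute a second derivative of $h_A$.

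Several ideas are borrowed. The tensors $h_A$ come from Gasqui–Goldschmidt [GG] and Hall [H]. The reduction to a single test tensor is from [BHMW]. The view of the obstruction as a third variation is from [SS, KS].

### Background results

The metric $g$ is a critical point of
$$S(\tilde g)=\int_M\big(\mathrm{scal}_{\tilde g}-(N-2)E\big)\,dV_{\tilde g}.$$
Let $\Psi$ be the restriction of the symmetric trilinear form $S'''_g$ to $\mathscr E(g)$, and put $\Psi(h)=\Psi(h,h,h)$. We use the following classical facts.

**(F1)** If $h\in\mathscr E(g)$, then $S''_g(h,\cdot)=0$. Moreover, $h$ is integrable to second order if and only if $\Psi(h,h,k)=0$ for all $k\in\mathscr E(g)$. This is Koiso's criterion [K2, Lemma 4.7] in the variational form of [KS, §3.1]. For completeness we prove it in the appendix.

**(F2)** If no nonzero element of $\mathscr E(g)$ is integrable to second order, then $g$ is isolated in the moduli space [K2, Proposition 4.6].

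**(F3)** For the Grassmannians of Theorem A, $\dim\mathscr E(g)=n^2-1$ ([K1, Theorem 1.1], [GG, Proposition 2.40]).

**(F4)** On an irreducible symmetric space $G/K$ of compact type, $\Delta_L$ acts on tensor fields of every type as the Casimir operator of $G$ [K1, K2].

Facts (F2) and (F3) are quoted in the same way in [NS]. None of the four facts says whether $\Psi$ vanishes.

## 2. The cubic form

At a given point, let $(e_a)$ be an orthonormal eigenbasis of $h$ with eigenvalues $h_a$, and put $D_{abc}=(\nabla_{e_a}h)(e_b,e_c)$. The following is Koiso's formula [K2, Lemma 4.3] after an integration by parts. We derive it from the classical first-order form of the Einstein–Hilbert action.

**Lemma 1.** *For $h\in\mathscr E(g)$,*
$$\Psi(h)=\int_M\Big(\tfrac32\sum_{a,b,c}h_aD_{abc}(D_{abc}-2D_{bac})-E\operatorname{tr}h^3\Big).\tag{1}$$

*Proof.* Let $h$ be any trace-free symmetric tensor. The metric $\tilde g=g(e^{th}\cdot,\cdot)$ has the same volume element as $g$. Hence $C=\tilde\nabla-\nabla$ satisfies $C^c_{ac}=0$, and the formula comparing the Ricci tensors of two connections becomes
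$$\widetilde{\mathrm{Ric}}_{ab}=Eg_{ab}+\tilde\nabla_cC^c_{ab}+C^c_{ad}C^d_{bc}.$$
We take the $\tilde g$-trace and integrate. The middle term drops out.

Let $\tilde D_{abc}$ be the components of $\nabla\tilde g$ in the $\tilde g$-orthonormal basis $e^{-th_a/2}e_a$. In this basis,
$$2C^c_{ab}=\tilde D_{abc}+(\tilde D_{bca}-\tilde D_{cba}).$$
The first summand is symmetric in $b,c$ and the second is skew. Therefore
$$4\sum C^c_{ab}C^b_{ac}=\sum\tilde D_{abc}^2-\sum(\tilde D_{bca}-\tilde D_{cba})^2=-\sum\tilde D_{abc}(\tilde D_{abc}-2\tilde D_{bac}).$$
Since $(\nabla_{e_a}h^2)(e_b,e_c)=(h_b+h_c)D_{abc}$, we have, up to $O(t^3)$,
$$\tilde D_{abc}=e^{-t(h_a+h_b+h_c)/2}\big(t+\tfrac{t^2}2(h_b+h_c)\big)D_{abc}=t\big(1-\tfrac t2h_a\big)D_{abc}.$$
As $D_{abc}D_{bac}$ is symmetric in $a,b$, it follows that
$$S(\tilde g)=\mathrm{const}+\int_M\Big(E\operatorname{tr}e^{-th}-\frac{t^2}4\sum(1-th_a)D_{abc}(D_{abc}-2D_{bac})\Big)+O(t^4).\tag{2}$$
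The third derivative of the left side at $t=0$ is $S_g'''(h,h,h)+3S_g''(h,h^2)+S_g'(h^3)$. For $h\in\mathscr E(g)$ this equals $\Psi(h)$, which gives (1). ∎

Now suppose that $g$ is Kähler and that $h$ commutes with $J$. From here to the end of Section 3, we regard $h$ as a Hermitian endomorphism of $T^{1,0}M$, with $\langle X,Y\rangle=g(X,\bar Y)$. Traces are complex, and $(e_a)$ is a unitary eigenbasis of $h$. For $X,Z\in T^{1,0}M$ put
$$T_XZ=(\nabla_Xh)Z-(\nabla_Zh)X.$$
If $h$ is trace-free, then
$$\delta h(X)=-\sum_b\langle(\nabla_{e_b}h)X,e_b\rangle=\operatorname{tr}T_X.\tag{3}$$

**Lemma 2.** *If $h\in\mathscr E(g)$ commutes with $J$, then*
$$\Psi(h)=\int_M\Big(6\operatorname{Re}\sum_ah_a\langle\nabla_{e_a}h,T_{e_a}\rangle-2E\operatorname{tr}h^3\Big).\tag{4}$$

*Proof.* The sum in (1) is an inner product of two real tensors, so we may evaluate it as a Hermitian product in the basis $(e_a,\bar e_a)$. A component of $D$ vanishes if its last two indices have the same type. The index triples $(a,b,\bar c)$ and $(a,\bar c,b)$ therefore contribute
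$$h_aD_{ab\bar c}\,\overline{(D_{ab\bar c}-2D_{ba\bar c})}+h_a|D_{ab\bar c}|^2=2h_aD_{ab\bar c}\,\overline{(D_{ab\bar c}-D_{ba\bar c})}.$$
The sum over $b,c$ is $2h_a\langle\nabla_{e_a}h,T_{e_a}\rangle$. The triples starting with $\bar a$ contribute the complex conjugate. Finally, the real trace of $h^3$ is twice its complex trace. ∎

## 3. Proof of Theorem A

Let $U$ be the tautological bundle of $M=\mathrm{Gr}_p(\mathbb C^n)$ and let $W=U^\perp$. We use the standard description
$$T^{1,0}M=\operatorname{Hom}(U,W),\qquad\langle X,Y\rangle=\operatorname{tr}(XY^*),$$
in which $E=n$. The Levi-Civita connection is induced by the connections on $U$ and $W$ given by orthogonal projection.

### The deformations

A constant Hermitian matrix $A$ has blocks $A_U\in\operatorname{End}U$, $A_W\in\operatorname{End}W$ and $\eta\in\operatorname{Hom}(W,U)$. The derivative of the orthogonal projector $\Pi$ onto $U$ along the real vector $X+\bar X$ is $X+X^*$. Differentiating $\Pi A\Pi$ and $(1-\Pi)A(1-\Pi)$, and keeping the parts that are complex linear in $X$, gives
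$$\nabla_XA_U=\eta X,\qquad\nabla_XA_W=-X\eta.$$
Let a subscript $0$ denote the trace-free part, and define
$$\lambda=\frac p{p^2-1},\qquad\mu=\frac q{q^2-1},\qquad\alpha=\lambda(A_U)_0,\qquad\beta=\mu(A_W)_0,$$
$$h_AZ=Z\alpha+\beta Z.$$
Then $h=h_A$ is Hermitian and trace-free, and it depends only on $A_0$. Also
$$\nabla_X\alpha=\lambda(\eta X)_0,\qquad\nabla_X\beta=-\mu(X\eta)_0.\tag{5}$$

**Lemma 3.** *For every $X\in T^{1,0}M$,*
$$\sum_be_b^*\,(T_Xe_b)=n\nabla_X\alpha,\qquad\sum_b(T_Xe_b)\,e_b^*=n\nabla_X\beta.$$
*Consequently $\operatorname{tr}T_X=0$ and*
$$\langle\nabla_Xh,T_X\rangle=n\big(|\nabla_X\alpha|^2+|\nabla_X\beta|^2\big).\tag{6}$$

*Proof.* Put $\nu=\mu/q-\lambda/p$ and $\tau=\operatorname{tr}(\eta X)$. By (5),
$$T_XZ=(\lambda+\mu)(Z\eta X-X\eta Z)+\nu\big(\tau Z-\operatorname{tr}(\eta Z)X\big).$$
Any unitary basis of $\operatorname{Hom}(U,W)$ satisfies
$$\sum e_b^*Be_b=(\operatorname{tr}B)\,\mathrm{id}_U,\qquad\sum e_bB'e_b^*=(\operatorname{tr}B')\,\mathrm{id}_W,\qquad\sum\operatorname{tr}(\eta e_b)\,e_b^*=\eta,$$
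as one checks on matrix units. Hence
$$\begin{aligned}\sum e_b^*(T_Xe_b)&=(\lambda+\mu)(q\,\eta X-\tau)+\nu(q\tau-\eta X)=n\lambda\,(\eta X-\tau/p),\\ \sum(T_Xe_b)e_b^*&=(\lambda+\mu)(\tau-p\,X\eta)+\nu(p\tau-X\eta)=-n\mu\,(X\eta-\tau/q).\end{aligned}$$
The last equality in each line uses $\lambda(p-1/p)=\mu(q-1/q)=1$. By (5), these are the two identities.

The trace of either identity gives $\operatorname{tr}T_X=0$. To obtain (6), pair $(\nabla_Xh)e_b=e_b\nabla_X\alpha+(\nabla_X\beta)e_b$ with $T_Xe_b$ and sum over $b$. ∎

By (3) and Lemma 3, $h_A$ is divergence-free. The map $A\mapsto h_A$ is equivariant and nonzero, so it is injective on the irreducible module $i\,\mathfrak{su}(n)$. Its image and the space of Killing fields are both copies of the adjoint representation. Since $\Delta_L=2E$ on Killing fields, (F4) gives $\Delta_Lh_A=2Eh_A$. By (F3), the map is an isomorphism onto $\mathscr E(g)$.

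Since $\alpha$ and $\beta$ are trace-free, $\operatorname{tr}h^3=q\operatorname{tr}\alpha^3+p\operatorname{tr}\beta^3$. So (4) and (6) give
$$\Psi(h_A)=2n\int_M(F_\alpha+F_\beta),\tag{7}$$
where
$$F_\alpha=3\sum_ah_a|\nabla_{e_a}\alpha|^2-q\operatorname{tr}\alpha^3,\qquad F_\beta=3\sum_ah_a|\nabla_{e_a}\beta|^2-p\operatorname{tr}\beta^3.$$

### One test matrix

Take $A=vv^*$ for a unit vector $v\in\mathbb C^n$. At a point of $M$, write
$$v=\sqrt x\,u_1+\sqrt y\,w_1,\qquad x+y=1,$$
where $(u_j)$ and $(w_i)$ are unitary bases of $U$ and $W$. Then
$$\alpha=\lambda x\,(u_1u_1^*)_0,\qquad\beta=\mu y\,(w_1w_1^*)_0,\qquad\eta=\sqrt{xy}\;u_1w_1^*.$$
So $\alpha$ and $\beta$ are diagonal, with first entries $\alpha_1=x/(p+1)$ and $\beta_1=y/(q+1)$. The matrix units $e_{ij}=w_iu_j^*$ are eigenvectors of $h$ with eigenvalues $\alpha_j+\beta_i$. By (5),
$$|\nabla_{e_{ij}}\alpha|^2=\lambda^2xy\,\delta_{i1}\,(1-\delta_{j1}/p).$$
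Using $\sum_j\alpha_j=0$ and $\operatorname{tr}\alpha^3=\lambda^3x^3(p-1)(p-2)/p^2$, we get
$$F_\alpha=\lambda^2\Big[3xy\Big(p\beta_1-\frac{\alpha_1+\beta_1}p\Big)-\frac{p-2}p\cdot\frac{q\,x^3}{p+1}\Big].$$

By unitary invariance, $x$ is distributed like $|z_1|^2+\dots+|z_p|^2$ for a uniformly random unit vector $z\in\mathbb C^n$. This is the beta distribution, with density proportional to $x^{p-1}y^{q-1}$. Write $\mathbb E$ for the mean over $M$, and put $\kappa=\frac{pq}{n(n+1)(n+2)}$. Euler's beta integral gives
$$\mathbb E(x^2y)=(p+1)\kappa,\qquad\mathbb E(xy^2)=(q+1)\kappa,\qquad\mathbb E(qx^3)=(p+1)(p+2)\kappa.$$
In particular $\mathbb E(xy\alpha_1)=\mathbb E(xy\beta_1)=\kappa$. Therefore
$$\mathbb E(F_\alpha)=\lambda^2\kappa\Big[3\Big(p-\frac2p\Big)-\Big(p-\frac4p\Big)\Big]=2\lambda^2\kappa\Big(p-\frac1p\Big)=2\lambda\kappa.$$
Exchanging $(p,\lambda,x,\alpha)$ with $(q,\mu,y,\beta)$ gives $\mathbb E(F_\beta)=2\mu\kappa$. By (7),
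$$\Psi(h_{vv^*})=4n\kappa(\lambda+\mu)\operatorname{Vol}(M)>0.\tag{8}$$

### Conclusion

The function $A\mapsto\Psi(h_A)$ is a conjugation-invariant homogeneous cubic on $i\,\mathfrak{su}(n)$. It is thus a symmetric cubic in the eigenvalues of $A$. These sum to zero, so it is a multiple of $\operatorname{tr}A^3$. For $A=(vv^*)_0$ we have $\operatorname{tr}A^3=(n-1)(n-2)/n^2$. Hence (8) yields
$$\Psi(h_A)=\frac{4pq\,n^2\operatorname{Vol}(M)}{(n^2-1)(n^2-4)}\Big(\frac p{p^2-1}+\frac q{q^2-1}\Big)\operatorname{tr}A^3\qquad\text{for all }A\in i\,\mathfrak{su}(n).$$

By polarisation, $\Psi(h_A,h_A,h_B)$ is a fixed positive multiple of $\operatorname{tr}(A^2B)$. This vanishes for all trace-free Hermitian $B$ exactly when $A^2$ is scalar. Part 1 now follows from (F1).

If $A\ne0$ is trace-free and $A^2$ is scalar, then $A$ has two opposite eigenvalues of equal multiplicity, so $n$ is even. Together with (F2), this proves part 2. ∎

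## 4. The general criterion

We return to an arbitrary closed Einstein manifold of dimension $N\ge3$ and to the real notation of Lemma 1. Put $d_\nabla h(X,Y)=(\nabla_Xh)Y-(\nabla_Yh)X$. In the convention of [NS], the Frölicher–Nijenhuis bracket is the symmetric bilinear map with
$$[h,h](X,Y)=-(\nabla_{hX}h)Y+(\nabla_{hY}h)X+h\big(d_\nabla h(X,Y)\big).$$
Their operator $\mathbf v$ is defined by
$$\langle\mathbf v(h,k),l\rangle_{L^2}=\langle[h,k],d_\nabla l\rangle_{L^2}+\langle[k,l],d_\nabla h\rangle_{L^2}+\langle[l,h],d_\nabla k\rangle_{L^2}.$$

**Theorem B** ([NS]). *An element $h\in\mathscr E(g)$ is integrable to second order if and only if $-\mathbf v(h,h)+Eh^2$ is $L^2$-orthogonal to $\mathscr E(g)$.*

*Proof.* The components of $[h,h]$ are $(h_c-h_a)D_{abc}-(h_c-h_b)D_{bac}$. Hence
$$\langle[h,h],d_\nabla h\rangle=\sum_{a,b,c}(h_c-h_a)D_{abc}(D_{abc}-D_{bac}).\tag{9}$$
Polarise the $t^2$ term of (2) and use $S''_g(h,\cdot)=0$. For trace-free $k$ this gives
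$$E\int_M\operatorname{tr}(hk)=\tfrac12\int_M\sum(\nabla_{e_a}k)(e_b,e_c)\,(D_{abc}-2D_{bac}).$$
Both sides vanish for $k=fg$, because $\operatorname{tr}h=0$ and $\delta h=0$. So the identity holds for all $k$. Taking $k=h^2$ and relabelling indices, we obtain
$$E\int_M\operatorname{tr}h^3=\int_M\sum\big(h_cD_{abc}(D_{abc}-D_{bac})-h_aD_{abc}D_{bac}\big).$$
This eliminates the terms with $h_c$ from the integral of (9):
$$\langle[h,h],d_\nabla h\rangle_{L^2}=\int_M\Big(E\operatorname{tr}h^3-\sum h_aD_{abc}(D_{abc}-2D_{bac})\Big).$$
Comparison with (1) shows that the symmetric trilinear forms
$$-\langle\mathbf v(h,k),l\rangle_{L^2}+E\int_M\operatorname{tr}(hkl)\qquad\text{and}\qquad2\Psi(h,k,l)$$
on $\mathscr E(g)$ agree when $h=k=l$. They are therefore equal, and (F1) finishes the proof. ∎

## Appendix. Proof of (F1)

Write $S'_{\tilde g}(k)=\langle G(\tilde g),k\rangle_{L^2(g)}$. By Hilbert's first variation formula, $G(\tilde g)$ is the image of $\mathrm{Ric}(\tilde g)-E\tilde g$ under a pointwise linear map depending smoothly on $\tilde g$. This map is invertible because $N\geq3$.

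The linearisation $L=G'_g$ is formally self-adjoint. Let $TT$ be the space of trace-free, divergence-free tensors. The standard variation formulas [B, 1.174] give
$$L=-\tfrac12(\Delta_L-2E)\ \text{ on }TT,\qquad\operatorname{tr}L(fg)=\tfrac{N-2}2\big((N-1)\Delta-NE\big)f.$$
Let $h\in\mathscr E(g)$. Then $Lh=0$, that is, $S_g''(h,\cdot)=0$. Put $\phi=G''_g(h,h)$, so that $\langle\phi,k\rangle_{L^2}=S'''_g(h,h,k)$. Since
$$G\big(g+th+\tfrac{t^2}2k\big)=\tfrac{t^2}2(Lk+\phi)+O(t^3),$$
$h$ is integrable to second order exactly when $\phi\in\operatorname{im}L$. By self-adjointness, this implies $\phi\perp\mathscr E(g)$.

Conversely, suppose that $\phi\perp\mathscr E(g)$. Diffeomorphism invariance gives $S'_{g+tk}(\mathcal L_X(g+tk))=0$ for all $X$ and $k$. Differentiating once in $t$ gives $\delta Lk=0$. Differentiating twice with $k=h$ gives $\delta\phi=0$.

Next, $\operatorname{tr}\phi$ is orthogonal to every solution $f$ of $(N-1)\Delta f=NEf$:

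- If $E\ne0$, Bochner's formula gives $\int|\nabla^2f|^2=\frac1N\int(\Delta f)^2$, so $\nabla^2f=-\frac E{N-1}fg$. Thus $fg$ is a Lie derivative of $g$, and it is orthogonal to $\phi$.
- If $E=0$, then $f$ is constant. Differentiating the homogeneity relation $S'_{g+th}(g+th)=(\frac N2-1)S(g+th)$ twice gives $\langle\phi,g\rangle_{L^2}=0$.

By the Fredholm alternative, there is a function $u$ with $\operatorname{tr}L(ug)=\operatorname{tr}\phi$. Then $\phi-L(ug)$ lies in $TT$ and is orthogonal to $\mathscr E(g)$. The self-adjoint elliptic operator $\Delta_L-2E$ preserves $TT$ and its orthogonal complement, and its kernel on $TT$ is $\mathscr E(g)$. Hence $\phi-L(ug)\in L(TT)$, and so $\phi\in\operatorname{im}L$. ∎
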